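# Identification in nonlinear causal models under general confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear causal models express each variable as an unknown function of its parents and an error term. We study what such models identify when the errors may depend on each other arbitrarily along the bidirected edges of an acyclic directed mixed graph. We treat additive errors as well as nonseparable errors that enter monotonically. For every graph, and for generic mechanisms and error densities, we determine the exact set of observationally equivalent models. This yields necessary and sufficient graphical criteria for the generic identifiability of direct effects, interventional distributions and individual counterfactuals. The criteria can be checked in cubic time, and they identify strictly more than the disjoint-path criterion for linear non-Gaussian models. The main tool is a nonlinear Darmois–Skitovich theorem for triangular maps of dependent sources. Genericity refers to Baire category in the nonparametric models. For polynomial mechanisms, we obtain the same equivalence classes outside a Lebesgue null set of coefficients and moments.

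## 1. Introduction

Structural equation models turn a causal diagram into assumptions under which causal effects can be computed from observational data. In the presence of hidden variables, the diagram is an acyclic directed mixed graph (ADMG) $\mathcal G=(V,E_\to,E_\leftrightarrow)$, and what is identifiable depends on the class of equations. For unrestricted equations, the ID algorithm gives the answer, but it rejects even the instrumental variable graph. For linear equations with non-Gaussian errors, Tramontano, Drton and Etesami (2024), henceforth TDE, characterized generic identifiability through systems of disjoint paths. They left open the problem of finding a general graphical criterion for nonlinear equations, such as those of Imbens and Newey (2009).

We give such a criterion for the *additive model*
$$X_v=f_v(X_{\mathrm{pa}(v)})+\varepsilon_v,\qquad v\in V,\tag{1.1}$$
and for the *monotone model*
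$$X_v=f_v(X_{\mathrm{pa}(v)},\varepsilon_v),\qquad v\in V,\tag{1.2}$$
in which $f_v$ is smooth and increasing in $\varepsilon_v$. The functions $f_v$ and the joint error distribution are nonparametric. Missing bidirected edges impose independence among the errors, and confounding is otherwise unrestricted.

The answer is the same for both models. Let $\mathrm{Sib}(v)$ consist of $v$ and its bidirected neighbors, and define
$$
\begin{aligned}
N_v&=\{u\in V:\ \mathrm{Sib}(u)\subseteq \mathrm{Sib}(v)\},\\
D_v&=\{u\in \mathrm{pa}(v)\cap N_v:\ \mathrm{pa}(u)\subseteq \mathrm{pa}(v)\},\\
F_v&=\{u\in \mathrm{pa}(v):\ \mathrm{an}(u)\subseteq N_v\}.
\end{aligned}\tag{1.3}
$$
We prove that, generically, the only ambiguity in the model is that each $\varepsilon_v$ may be replaced by a function of $(\varepsilon_v,\varepsilon_{D_v},X_{F_v})$. Two criteria follow.

- The direct effect of a parent $u$ on $v$ is generically identifiable if and only if $u\notin F_v\cup D_v\cup\mathrm{pa}(D_v)$.
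- The distribution of $X_Y$ under interventions on $X_I$ is generically identifiable if and only if $D_v\cap I=F_v\cap\mathrm{de}(I)=\emptyset$ for every $v$ that has a directed path to $Y$ avoiding $I$. In that case the individual counterfactuals are identifiable too.

**Example 1.1.** Let one unconfounded instrument $z$ point to treatments $t_1,\dots,t_m$, each of which points to an outcome $y$. Join all pairs among $t_1,\dots,t_m,y$ by bidirected edges. For $m\ge2$, no treatment effect is generically identifiable in the linear model. However, $D_y=F_y=\emptyset$. In the nonlinear models, one scalar instrument therefore generically identifies the joint effect of any number of confounded treatments.

### 1.1. Related Work

The ID algorithm is complete for global identifiability with unrestricted equations (Shpitser and Pearl, 2006). For linear equations, Foygel, Draisma and Drton (2012) give criteria based on covariances, and TDE give a complete criterion based on the whole distribution. The latter work is the closest to this one. The set $\mathrm{an}(v)\setminus N_v$ is its set of removable ancestors. Our Lemma 3.1 adapts its argument, and Section 5.3 follows its idea of counting dimensions in a space of moments.

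The econometric literature treats (1.1) and (1.2) mainly for instrumental variable designs, under completeness, rank or support conditions (Newey, Powell and Vella, 1999; Newey and Powell, 2003; Chesher, 2003; Chernozhukov and Hansen, 2005; Imbens and Newey, 2009). For a single equation, the genericity of such conditions is studied by Chen et al. (2014) and Andrews (2017), and in the sense of Baire category by Loh (2019). In special designs, nonlinearity or full independence is known to compensate for missing instruments (Caetano and Escanciano, 2021; Saengkyongam et al., 2022; Gao and Wang, 2023). Nasr-Esfahany, Alizadeh and Shah (2023) give sufficient conditions for identifying counterfactuals in three types of graphs. We know of no earlier necessary and sufficient criterion for (1.1) or (1.2) on general ADMGs.

Two ideas in our proofs have precedents elsewhere. Differentiating an invariance to obtain further invariances, as in Lemma 3.3, is familiar from nonlinear control (Hermann and Krener, 1977). Our result for the monotone model uses a gap in smoothness between mechanisms and densities. Manring and Huang (2026) exploit such a gap for independent sources in nonlinear independent component analysis.

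### 1.2. Organization of the Paper

Section 2 defines the models, and Section 3 proves the graphical criteria. Section 4 discusses how to check them. Section 5 shows that the two assumptions used in Section 3 hold generically; its proofs are in the Appendix. Section 6 gives a consistent estimator, and Section 7 concludes.

### 1.3. Notation

We take $V=\{1,\dots,p\}$, numbered so that $u\to v$ implies $u<v$. We write $\mathrm{pa}$, $\mathrm{an}$ and $\mathrm{de}$ for parents, ancestors and descendants, with $v\in\mathrm{an}(v)\cap\mathrm{de}(v)$. These operators and $\mathrm{Sib}$ extend to sets by taking unions. For vectors, $|\cdot|$ is the maximum norm.

Sets $A,A'\subseteq V$ are *separated* if $A'\cap\mathrm{Sib}(A)=\emptyset$. A random vector $\varepsilon$ is *Markov* if $\varepsilon_A$ and $\varepsilon_{A'}$ are independent whenever $A$ and $A'$ are separated. Splitting $A$ into bidirected components shows that this is the connected set Markov property of Richardson (2003).

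A *local modification* of $\varepsilon$ replaces each $\varepsilon_v$ by a function of $\varepsilon_v$ and of auxiliary random variables. These must be mutually independent and independent of $\varepsilon$, and each may be used by only one vertex or by the two ends of one bidirected edge. Separated sets use disjoint auxiliary variables, so local modifications preserve the Markov property.

## 2. Nonlinear Mixed Graph Models and Identifiability

It is convenient to solve the structural equations for the errors and write $\varepsilon=r(X)$. Call $T:\mathbb R^V\to\mathbb R^V$ *triangular* if $T_v$ depends only on the first $v$ coordinates.

**Definition 2.1.** Let $\mathcal T$ be the following class of triangular maps.

- In the additive model, $T_v(x)=x_v+g_v(x_1,\dots,x_{v-1})$ with $g_v$ locally Lipschitz.
- In the monotone model, $T$ is $C^\infty$, each partial derivative of positive order is bounded, and $\inf\partial_vT_v>0$ for all $v$.

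Let $\mathcal R$ be the set of $r\in\mathcal T$ for which each $r_v$ depends only on $x_v$ and $x_{\mathrm{pa}(v)}$. The model consists of the vectors $X=r^{-1}(\varepsilon)$ with $r\in\mathcal R$ and $\varepsilon$ Markov.

In both cases $\mathcal T$ is a group under composition. The mechanism $f_v$ is recovered by solving $r_v(x)=\varepsilon_v$ for $x_v$. The *direct effect* of $u\in\mathrm{pa}(v)$ on $v$ is the function
$$\lambda_{uv}=-\partial_ur_v/\partial_vr_v,$$
which is the derivative of $f_v$ with respect to $x_u$. In a linear model it is the usual edge coefficient.

To define genericity we need spaces of true parameters. Let $\mathcal R^\infty$ be the set of $C^\infty$ members of $\mathcal R$. In the additive model, it carries the topology of locally uniform convergence of $r$ and all its derivatives. In the monotone model, we use convergence of $r(0)$ and uniform convergence of each derivative of positive order.

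Let $\mathcal P$ be the set of Markov probability densities in a function space $\mathcal E$. We may take $\mathcal E$ to be any Sobolev space $W^{k,1}(\mathbb R^V)$ with $k\in\{0,1,2,\dots\}$; the choice $k=0$ gives all Markov densities under total variation. In the additive model we may also take the Schwartz space. Independence is preserved under $L^1$ limits, so $\mathcal P$ is closed in $\mathcal E$.

Both $\mathcal R^\infty$ and $\mathcal P$ are completely metrizable. A subset is *residual* if it contains a countable intersection of dense open sets. By Baire's theorem, residual sets are dense.

**Definition 2.2.** Let $X=r^{-1}(\varepsilon)$, where $\varepsilon$ has density $\pi$. The *fiber* of $(r,\pi)$ is
$$\mathrm{Fib}(r,\pi)=\{\tilde r\in\mathcal R:\ \tilde r(X)\text{ is Markov}\}.$$
A quantity determined by $r$ and the law of $X$ is *identified* at $(r,\pi)$ if it is constant on the fiber. It is *generically identifiable* if it is identified on a residual subset of $\mathcal R^\infty\times\mathcal P$.

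The fiber contains every model that generates the law of $X$. The competitors $\tilde r$ need not be generic or close to $r$.

**Problem.** For which graphs is a given direct effect, interventional distribution or counterfactual generically identifiable?

We will use the following property of the errors. It involves neither the mechanisms nor the directed edges.

**Assumption 1.** If $T\in\mathcal T$ and $T(\varepsilon)$ is Markov, then each $T_v$ depends only on the coordinates in $N_v$.

Theorem 5.2 proves that Assumption 1 holds on a residual subset of $\mathcal P$.

## 3. Necessary and Sufficient Conditions for Generic Identifiability

### 3.1. Direct Causal Effects

**Lemma 3.1.** *Let $r,\tilde r\in\mathcal R$. If each $\tilde r_v\circ r^{-1}$ depends only on the coordinates in $N_v$, then $\tilde r\in\mathrm{Fib}(r,\pi)$ for every $\pi\in\mathcal P$. The converse holds when $\pi$ satisfies Assumption 1.*

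*Proof.* Let $A,A'$ be separated. It suffices to show that $\bigcup_{a\in A}N_a$ and $\bigcup_{a'\in A'}N_{a'}$ are separated. Suppose that $u\in N_a$, $u'\in N_{a'}$ and $u'\in\mathrm{Sib}(u)$. Then $u'\in\mathrm{Sib}(a)$, and so $a\in\mathrm{Sib}(u')\subseteq\mathrm{Sib}(a')$, a contradiction. For the converse, apply Assumption 1 to $\tilde r\circ r^{-1}$. ∎

We must therefore find all functions of $(X_v,X_{\mathrm{pa}(v)})$ that are also functions of $\varepsilon_{N_v}$. By (1.3), the variables $\varepsilon_v$, $\varepsilon_{D_v}$ and $X_{F_v}$ have this property. We show that they generate all such functions when $r$ is nondegenerate.

For $I\subseteq V$, let $r^I$ be the triangular map with components $x_i$ for $i\in I$ and $r_v(x)$ for $v\notin I$. Let $B^I(x)$ be the inverse of its Jacobian matrix, and put $B=B^\emptyset$. Thus $B_{ua}=\partial X_u/\partial\varepsilon_a$, which vanishes unless $a\in\mathrm{an}(u)$.

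**Definition 3.2.** Fix $v$ and let $M_v=\mathrm{pa}(v)\setminus(D_v\cup F_v)$. To each $u\in M_v$ we assign a vertex $a(u)\notin N_v$ and a differential operator $\mathcal D_u$.

- If $u\notin N_v$, let $a(u)=u$ and let $\mathcal D_u$ be the identity.
- If $u\in N_v$, fix $a(u)\in\mathrm{an}(u)\setminus N_v$ and $w(u)\in\mathrm{pa}(u)\setminus\mathrm{pa}(v)$. These exist because $u\notin F_v\cup D_v$. Let $\mathcal D_u=\partial_{w(u)}^{\,p+u}$.

Put $\Delta_v=\det\big(\mathcal D_uB_{u',a(u)}\big)_{u,u'\in M_v}$, with $\Delta_v=1$ if $M_v=\emptyset$.

The particular orders $p+u$ are chosen only to simplify the proof of Theorem 5.1. That theorem shows that the next assumption holds on a residual subset of $\mathcal R^\infty$.

**Assumption 2.** Each $\Delta_v$ is nonzero almost everywhere. So is $B^I_{ba}$, whenever some directed path from $a$ to $b$ meets $I$ at most in its first vertex.

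**Lemma 3.3.** *Let $r\in\mathcal R^\infty$ satisfy Assumption 2. Let $h$ be a locally Lipschitz function of $(x_v,x_{\mathrm{pa}(v)})$ such that $h\circ r^{-1}$ depends only on the coordinates in $N_v$. Then $h$ is a function of $(r_v(x),r_{D_v}(x),x_{F_v})$.*

*Proof.* Put $A=\mathrm{pa}(v)\cup\{v\}$. Define $z_u=r_u(x)$ for $u\in D_v\cup\{v\}$, and $z_u=x_u$ for all other $u\in A$. Since $\mathrm{pa}(D_v)\subseteq A$, the map $x_A\mapsto z$ is a smooth triangular diffeomorphism of $\mathbb R^A$. Hence $h=H(z)$ with $H$ locally Lipschitz. Write $c_u(x_A)=\partial_uH(z)$.

Fix $a\notin N_v$ and differentiate with respect to the $a$th coordinate of $e=r(x)$. For $u\in D_v\cup\{v\}$ we have $z_u=e_u$ and $u\ne a$. For $u\in F_v$, the coordinate $x_u$ is a function of $e_{N_v}$. In both cases $\partial z_u/\partial e_a=0$. As $h$ does not depend on $e_a$, we obtain
$$\sum_{u'\in M_v}B_{u'a}(x)\,c_{u'}(x_A)=0\tag{3.1}$$
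for almost every $x$.

By Fubini's theorem and the continuity of $B$, for almost every $x_A$ equation (3.1) holds for all $x_{V\setminus A}$. We may therefore differentiate it in $x_{V\setminus A}$, and this does not affect the factors $c_{u'}$. For each $u\in M_v$, take $a=a(u)$ and apply $\mathcal D_u$, noting that $w(u)\notin A$. The resulting linear system for $(c_{u'})_{u'\in M_v}$ has determinant $\Delta_v$. Hence $\partial_{u'}H=0$ almost everywhere for all $u'\in M_v$, and $H$ does not depend on $z_{M_v}$. ∎

Lemmas 3.1 and 3.3 together describe the fiber exactly.

**Theorem 3.4.** *Consider the additive or the monotone model on any ADMG. Under Assumptions 1 and 2, and hence for generic $(r,\pi)$, a map $\tilde r\in\mathcal R$ belongs to $\mathrm{Fib}(r,\pi)$ if and only if there are functions $H_v$ such that*
$$\tilde r_v(x)=H_v\big(r_v(x),\,r_{D_v}(x),\,x_{F_v}\big),\qquad v\in V.\tag{3.2}$$

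In the additive model, varying $x_v$ shows that (3.2) is equivalent to $\tilde f_v=f_v+\varphi_v(r_{D_v},x_{F_v})$ for some function $\varphi_v$. Our first graphical criterion follows.

**Theorem 3.5.** *In either model, the direct effect $\lambda_{uv}$ is generically identifiable if and only if*
$$u\notin F_v\cup D_v\cup\mathrm{pa}(D_v).$$
*The mechanism $f_v$ is generically identifiable, up to an increasing reparametrization of $\varepsilon_v$, if and only if $D_v=F_v=\emptyset$.*

*Proof.* Suppose the condition on $u$ holds, and let $\tilde r$ satisfy (3.2). The arguments $r_{D_v}$ and $x_{F_v}$ involve neither $x_u$ nor $x_v$. In each $(x_u,x_v)$-plane, $\tilde r_v$ is thus a strictly increasing function of $r_v$. The two functions have the same level curves, and $\lambda_{uv}$ is the slope of these curves.

Suppose the condition fails, and let $r$ satisfy Assumption 2. If $u\in F_v$, put $z(x)=x_u$. Otherwise choose $b\in D_v$ with $u\in\{b\}\cup\mathrm{pa}(b)$, and put $z=r_b$. Replacing $r_v$ by $r_v-z$ gives a member of $\mathcal R$, which lies in the fiber by Lemma 3.1. This changes $\lambda_{uv}$ by $\partial_uz/\partial_vr_v$. The change is not identically zero. That is clear unless $z=r_b$ and $u\in\mathrm{pa}(b)$, in which case it follows from Assumption 2 because $B^{V\setminus\{b\}}_{bu}=-\partial_ur_b/\partial_br_b$. Thus $\lambda_{uv}$ fails to be identified on a residual set.

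The second claim follows from the first and from (3.2). ∎

**Remark 3.1 (Comparison with the linear model).** If $r$ is linear, so are the competitors in this proof. Every edge that is generically identifiable in the linear model therefore passes our criterion. Example 1.1 shows that the converse fails.

Lemma 3.1 also strengthens the linear result. Let $r$ be linear, and suppose Assumption 1 holds for the additive model. Then $\tilde f_v-f_v$ ranges over the locally Lipschitz functions that are invariant along the columns of $B_{\mathrm{pa}(v),V\setminus N_v}$. Full row rank of this matrix is the disjoint-path condition of TDE. That condition thus identifies $f_v$, up to a constant, even against nonlinear competitors.

**Example 3.1 (No valid instrument).** Take the edges $1\to3$, $2\to3$, $1\to4$ and $3\to4$, and join $2,3,4$ pairwise by bidirected edges. Vertex 1 violates the exclusion restriction, and vertex 2 is confounded with the outcome. Neither coefficient of the outcome equation is generically identifiable in the linear model. Here $N_4=\{2,3,4\}$ and $D_4=F_4=\emptyset$, so $f_4$ is generically identifiable. In the additive model, $\Delta_4$ is a mixed derivative of $f_3$ in $x_1$ and $x_2$. Identification comes from the interaction of two invalid instruments.

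### 3.2. Interventions and Counterfactuals

Let $I,Y\subseteq V$ be disjoint. Had $X_I$ been set to $\xi$, a unit with observed values $x$ would have taken the values
$$K_r(x,\xi)=(r^I)^{-1}\big(\xi,\ r_{V\setminus I}(x)\big).$$
The interventional distribution $P(X_Y\mid \mathrm{do}(X_I=\xi))$ is the law of $K_r(X,\xi)_Y$. Let $W$ be the set of vertices that have a directed path to $Y$ containing no vertex of $I$. In particular, $Y\subseteq W$.

**Theorem 3.6.** *In either model, the following are equivalent.*

*(a) For every $v\in W$, we have $D_v\cap I=\emptyset$ and $F_v\cap\mathrm{de}(I)=\emptyset$.*

*(b) The counterfactual map $(x,\xi)\mapsto K_r(x,\xi)_Y$ is generically identifiable.*

*(c) The map $\xi\mapsto P(X_Y\mid\mathrm{do}(X_I=\xi))$ is generically identifiable.*

*Proof.* Assume (a), let $\tilde r$ satisfy (3.2), and put $x'=K_r(x,\xi)$. Then $r_u(x')=r_u(x)$ for $u\notin I$, and $x'_u=x_u$ for $u\notin\mathrm{de}(I)$. By (a) and (3.2), $\tilde r_v(x')=\tilde r_v(x)$ for all $v\in W$. Since $\mathrm{pa}(W)\subseteq W\cup I$, these equations determine $K_{\tilde r}(x,\xi)_W$ recursively, and it equals $x'_W$. This proves (b), which implies (c).

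Now suppose that (a) fails at $v\in W$. Choose $y\in Y$ that is reached from $v$ by a directed path avoiding $I$. Define a function $z$ and a vertex $i\in I$ as follows.

- If there is $u\in D_v\cap I$, put $z=r_u$ and $i=u$.
- Otherwise take $u\in F_v\cap\mathrm{de}(I)$ and put $z(x)=x_u$. Choose $i\in I$ with a directed path to $u$ that meets $I$ only in $i$.

Let $r^{(t)}$ be obtained from $r$ by replacing $r_v$ with $r_v-tz$. By Lemma 3.1, it belongs to $\mathrm{Fib}(r,\pi)$ for every $\pi$.

We first show that some counterfactual changes. Put $x'=K_r(x,\xi)$ and $x^{(t)}=K_{r^{(t)}}(x,\xi)$. These points agree in all coordinates before $v$, so $z(x^{(t)})=z(x')$. Hence $r^I(x^{(t)})$ differs from $r^I(x')$ only in coordinate $v$, and the difference is $t(z(x')-z(x))$. It follows that
$$\frac{d}{dt}x^{(t)}_y\Big|_{t=0}=B^I_{yv}(x')\,\big(z(x')-z(x)\big).\tag{3.3}$$

Let $r$ satisfy Assumption 2, and choose $x$ with $B^I_{yv}(x)B^I_{ui}(x)\neq0$. Obtain $\xi$ from $x_I$ by adding $s$ to coordinate $i$. Then $z(x')-z(x)=cs+o(s)$, where $c=\partial_ur_u(x)$ in the first case and $c=B^I_{ui}(x)$ in the second. So (3.3) is nonzero for small $s\ne0$. We can therefore fix $\xi$, $t$ and a bounded continuous function $\phi$ with $\phi(x^{(t)}_y)\ne\phi(x'_y)$.

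We now pass to distributions. By dominated convergence,
$$\Xi(r,\pi)=\mathbb E\big[\phi(K_{r^{(t)}}(X,\xi)_y)-\phi(K_r(X,\xi)_y)\big]$$
is continuous on $\mathcal R^\infty\times\mathcal P$. For our $r$, it is nonzero when the error density is a product of sufficiently narrow smooth bumps centered at $r(x)$.

Given any $\pi\in\mathcal P$, replace each error independently, with probability $\tau$, by a draw from its bump. This local modification defines a polynomial curve $\pi_\tau$ in $\mathcal P$ that starts at $\pi$. The polynomial $\tau\mapsto\Xi(r,\pi_\tau)$ is nonzero at $\tau=1$, hence at all small $\tau>0$. Wherever $\Xi\neq0$, the map in (c) is not identified. Since Assumption 2 holds on a dense set, identification fails on a dense open subset of $\mathcal R^\infty\times\mathcal P$. Thus (c) fails. ∎

**Example 3.2.** Take $1\to2\to3\to4$ and $2\to4$, with $2,3,4$ pairwise joined by bidirected edges. The only nonempty set among the $D_v$ and $F_v$ is $D_4=\{3\}$. Neither direct effect on $X_4$ is generically identifiable. Nevertheless, the total effect of $X_2$ on $X_4$ is generically identifiable for every unit.

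## 4. Certifying Identifiability

The linear criterion requires maximum flow computations. The nonlinear criteria require only set inclusions.

**Theorem 4.1.** *All the sets $D_v$ and $F_v$, and hence all generically identifiable direct effects, can be found in $O(p^3)$ time. After that, condition (a) of Theorem 3.6 can be checked in $O(p^2)$ time for each pair $(I,Y)$.*

*Proof.* The ancestor sets take $O(p^3)$ time to compute. For each pair $(u,v)$, each inclusion in (1.3) and the test $u\in\mathrm{pa}(D_v)$ take $O(p)$ time. The sets $W$ and $\mathrm{de}(I)$ require one graph search each. ∎

## 5. The Genericity Conditions

### 5.1. Mechanisms

**Theorem 5.1.** *In either model, Assumption 2 holds on a residual subset of $\mathcal R^\infty$. For additive models whose mechanisms are polynomials of degree at most $d$, where $d\ge2p$, it holds outside a proper algebraic set of coefficients.*

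### 5.2. Nonparametric Error Distributions

The Darmois–Skitovich theorem restricts the linear maps that preserve independence. The next result is a generic counterpart for nonlinear triangular maps of dependent sources.

**Theorem 5.2.** *For every ADMG, in either model and for each choice of $\mathcal E$ allowed in Section 2, Assumption 1 holds on a residual subset of $\mathcal P$.*

A dimension count cannot prove this, because $T$ ranges over an infinite-dimensional class and may adapt to any perturbation of $\pi$. Instead, we construct a small Markov perturbation that places a sharp peak in $\varepsilon_v$ only when the siblings of $v$ are near prescribed values. A high-frequency test function of $T_v(\varepsilon)$ detects this peak and suppresses the rest of the distribution. In effect, the test holds the confounded siblings fixed, although they are not arguments of the test function.

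**Remark 5.1.** In the additive model, the errors may be as smooth as the mechanisms. In the monotone model, we require $C^\infty$ mechanisms and take densities that are generic at a finite smoothness $k$. Some restriction of this kind is needed. Consider the complete DAG on three vertices together with $1\leftrightarrow2$ and $1\leftrightarrow3$. All the sets $D_v$ and $F_v$ are empty. If $X$ has a positive Schwartz density, however, the transformation of Rosenblatt (1952) is a smooth triangular map with independent components. If all smooth monotone maps were admitted, it would be a competitor.

### 5.3. Polynomial Models and Finite Moments

The criterion persists under a measure-theoretic notion of genericity. Let $\mathcal A_\ell$ be the set of $\alpha\in\{0,\dots,\ell\}^V$ whose support is nonempty and connected in the bidirected graph. For a Markov vector with finite moments, put $\mu_\alpha=\mathbb E[\varepsilon^\alpha]$ for $\alpha\in\mathcal A_\ell$. All other moments with exponents at most $\ell$ are products of these.

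**Theorem 5.3.** *For every $d$ there are an integer $\ell$ and a Lebesgue null set $Z\subset\mathbb R^{\mathcal A_\ell}$ with the following property. Every Markov density with finite moments and $\mu\notin Z$ satisfies Assumption 1 for all additive polynomial maps $T$ of degree at most $d$. Moreover, the moment vectors of Markov densities contain a nonempty open subset of $\mathbb R^{\mathcal A_\ell}$.*

**Corollary 5.4.** *Restrict the true and the competing mechanisms in (1.1) to polynomials of degree at most $d$, where $d\geq2p$. Then Theorems 3.4 and 3.5 hold with "generic" meaning outside a Lebesgue null set of coefficients and finitely many error moments.*

*Proof.* The map $\tilde r\circ r^{-1}$ has degree at most $d^p$. Apply Theorem 5.3 with this degree, together with Theorem 5.1. The competitors in the proof of Theorem 3.5 have degree at most $d$. ∎

## 6. Causal Effect Estimation

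As in the linear case, one can estimate the mechanisms by minimizing the dependences that the graph rules out. For a law $P$, let $\phi_A$ be the characteristic function of $\tilde r_A(X)$ when $X\sim P$, and define
$$Q(\tilde r,P)=\sum_{A,A'\text{ separated}}\int\big|\phi_{A\cup A'}(s)-\phi_A(s_A)\phi_{A'}(s_{A'})\big|^2e^{-\|s\|_2^2}\,ds.$$

**Theorem 6.1.** *Let $\Theta\subset\mathcal R$ contain $r$ and be compact under locally uniform convergence. Let $P_n$ be the empirical law of $n$ independent copies of $X$, and let $\hat r_n$ minimize $Q(\cdot,P_n)$ over $\Theta$. Under Assumptions 1 and 2, almost surely every limit point of $(\hat r_n)$ has the form (3.2).*

*Proof.* By the extended continuous mapping theorem and dominated convergence, $Q$ is jointly continuous for locally uniform and weak convergence. Almost surely, $P_n$ converges weakly to the law $P$ of $X$. Every limit point $\tilde r$ then satisfies $Q(\tilde r,P)\le\lim Q(r,P_n)=0$. Hence $\tilde r$ lies in the fiber, and Theorem 3.4 applies. ∎

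In the additive model with $D_v=F_v=\emptyset$, it follows that $\hat f_v-\hat f_v(0)$ converges locally uniformly to $f_v-f_v(0)$.

## 7. Conclusions

We determined the generic observational equivalence class of additive and monotone structural equation models on every ADMG. Two sets of parents, $D_v$ and $F_v$, account for all ambiguity in the mechanism of $v$. They yield complete criteria for direct effects, interventional distributions and counterfactuals. Several questions lie beyond these results.

**Rates of estimation.** A residual set can contain models that are only weakly identified. Rates and confidence sets will require quantitative versions of Assumptions 1 and 2.

**Monotone models without a smoothness gap.** The competitors constructed in Section 3 remain available in larger classes of mechanisms. By Remark 5.1, there can then be others, and a different criterion is needed.

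**Feedback loops.** Our proofs use triangularity throughout and do not cover cyclic graphs.

## Appendix: Proofs for Section 5

### A.1. Proof of Theorem 5.1

Let $\Phi_r$ be one of the finitely many functions in Assumption 2. Its value at $x$ is a polynomial in the reciprocals $1/\partial_ur_u(x)$ and in the derivatives of $r$ at $x$ of order at most $2p$.

*Step 1: an additive polynomial map $r^\circ$ of degree at most $2p$ with $\Phi_{r^\circ}(0)\ne0$.* For $\Phi=B^I_{ba}$, take the linear model with all edge coefficients equal to one. Then $B^I_{ba}$ counts the paths in Assumption 2, so it is positive. Denote the matrix $B$ of this linear model by $B^\circ$.

Now let $\Phi=\Delta_v$. For $u\in M_v\cap N_v$ we have $a(u)\neq u$, so we may choose $y(u)\in\mathrm{pa}(u)\cap\mathrm{de}(a(u))$. For each such $u$, add the monomial $x_{w(u)}^{p+u}\,x_{y(u)}$ to the linear mechanism of $u$. Let $J_u(x)$ be the matrix whose row $u$ is the gradient of this monomial and whose other rows vanish. It is homogeneous of degree $p+u$, and
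$$B(x)=B^\circ+\sum_{u\in M_v\cap N_v}B^\circ J_u(x)B^\circ+(\text{terms of degree}>2p).$$
The degrees $p+u$ are distinct and smaller than $2p$. Hence $\mathcal D_uB(0)=B^\circ(\mathcal D_uJ_u)B^\circ$. Whether or not $y(u)=w(u)$, the matrix $\mathcal D_uJ_u$ has a single nonzero entry $\gamma_u>0$, in position $(u,y(u))$. Therefore
$$\mathcal D_uB_{u',a(u)}(0)=\gamma_u\,B^\circ_{y(u),a(u)}\,B^\circ_{u'u}.$$
For $u\in M_v\setminus N_v$, the corresponding entry is $B^\circ_{u'u}$. The matrix defining $\Delta_v(0)$ is thus a positive diagonal matrix times $(B^\circ_{M_v,M_v})^{\mathsf T}$, which is unitriangular. So $\Delta_v(0)>0$.

The claim about polynomial mechanisms follows, since $\Phi_r(0)$ is a nonzero polynomial in the coefficients and $\Phi_r$ is a polynomial in $x$.

*Step 2: density.* Real-analytic maps are dense in $\mathcal R^\infty$. In the additive model, use polynomial approximation. In the monotone model, convolve with a narrow Gaussian. In that model we also replace each polynomial mechanism of $r^\circ$ by a polynomial times a Gaussian with the same derivatives at $0$ up to order $2p$. Then $r^\circ\in\mathcal R^\infty$ in both models.

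For analytic $r$, consider the segment $(1-t)r+tr^\circ$ in $\mathcal R^\infty$. Along it, $\Phi(0)$ is a rational function of $t$ that is nonzero at $t=1$, hence at all small $t>0$. For these $t$, the function $\Phi$ is analytic and not identically zero, so its zero set is null.

*Step 3: residuality.* The set of $r$ for which $\{\Phi_r=0\}\cap[-n,n]^p$ has measure less than $1/n$ is open, because $\Phi_r$ depends continuously on $r$, uniformly on the cube. It is dense by Step 2. Intersect these sets over all $n$ and $\Phi$. ∎

### A.2. Proof of Theorem 5.2

*Step 1: countably many classes of maps.* Fix an integer $n\geq1$, vertices $w<v$ with $w\notin N_v$, and rational points $e,e'$ that differ only in coordinate $w$. In the monotone model, put $m=2p(k+3)+1$. Let $\mathcal C$ be the class of $T\in\mathcal T$ with the following properties.

- **(C1)** $|T_v(e)-T_v(e')|\ge1/n$.
- **(C2)** $T$ is $n$-Lipschitz on the balls of radius one around $e$ and $e'$. In the monotone model, moreover, $\partial_aT_a\ge1/n$ for all $a$, and all derivatives of orders $1,\dots,m+1$ are bounded by $n$.
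- **(C3)** If $w\in\mathrm{Sib}(v)$, then every $T_a$ depends only on the coordinates in $\mathrm{Sib}(a)$.

Every $T$ that violates the conclusion of Assumption 1 lies in one of these countably many classes. Indeed, if some $T_v$ depends on a coordinate $w\notin\mathrm{Sib}(v)$, use that pair. Otherwise (C3) holds for any violating pair. In both cases, continuity provides $e$ and $e'$, and (C1) and (C2) hold for large $n$.

It suffices to show that
$$\mathcal B=\{\pi\in\mathcal P:\ T(\varepsilon)\text{ is Markov for some }T\in\mathcal C\}$$
is nowhere dense. Fix a nonempty open set $\mathcal O\subseteq\mathcal P$. We will find $\pi^*\in\mathcal O$ with a neighborhood disjoint from $\mathcal B$.

*Step 2: smoothing.* There is a positive Schwartz density $\kappa$ on $\mathbb R$ whose Fourier transform has compact support. To obtain one, square a nonzero real Schwartz function with compactly supported transform, convolve with a Gaussian, and normalize.

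Adding small independent multiples of $\kappa$-distributed variables to the errors is a local modification. The resulting densities converge to the original one in $\mathcal E$ as the scale tends to zero. If $\mathcal E=W^{k,1}$, we also clip each error to $[-R,R]$ before adding the noise. For a fixed noise scale, the effect of clipping tends to zero in $W^{k,1}$ as $R\to\infty$.

Hence $\mathcal O$ contains a positive Schwartz density $\pi_0$ whose Fourier transform has compact support. From now on, $\varepsilon\sim\pi_0$. The constants $c,C>0$ may depend on $\pi_0$ and $\mathcal C$, but not on $T\in\mathcal C$ or on the parameters $\delta,\eta$ below.

*Step 3: the perturbation.* We choose one or two *centers*, each with a *star*.

- If $w\notin\mathrm{Sib}(v)$, the only center is $v$, and $S_v=\mathrm{Sib}(v)$.
- If $w\in\mathrm{Sib}(v)$, choose $u\in\mathrm{Sib}(w)\setminus\mathrm{Sib}(v)$, which exists because $w\notin N_v$. The centers are $u$ and $v$, with $S_u=\mathrm{Sib}(u)$ and $S_v=\mathrm{Sib}(v)\setminus\mathrm{Sib}(u)$.

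The stars are disjoint, and each contains its center. In both cases $w\notin S_v$, so $e$ and $e'$ agree on $S_v$.

Let $\delta>0$ be small, let $\rho=\delta^2$, and let $0<\eta\le1/2$. For each vertex $b$ in a star, take a Bernoulli$(\eta)$ variable $\beta_b$ and a variable $\zeta_b$ with a fixed smooth density supported in $[-1,1]$. All of these are independent of each other and of $\varepsilon$. For a center $a$, define
$$L_a=\{\beta_b=1\text{ for all }b\in S_a\},\qquad\theta_a=\mathbb P(L_a)=\eta^{|S_a|}.$$
A center $a$ is *switched* if $L_a$ occurs. Any other vertex $b$ of a star is switched if $\beta_b=1$. Put
$$\varepsilon^*_b=\begin{cases}e_b+\rho\zeta_b&\text{if $b$ is switched},\\ \varepsilon_b&\text{otherwise.}\end{cases}$$
The variable $\beta_b$ is used only by $b$ and its center. So this is a local modification, and $\varepsilon^*$ is Markov.

The density $\pi^*$ of $\varepsilon^*$ is a finite mixture of $\pi_0$ and of products of bumps of width $\rho$ with marginals of $\pi_0$. The latter components have total weight at most $p\eta$. Thus $\pi^*\to\pi_0$ in $\mathcal E$ as $\eta\to0$ with $\delta$ fixed. In $W^{k,1}$ we have the bound $\|\pi^*-\pi_0\|\le C\eta\rho^{-k}$.

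In the additive model, we first fix $\delta$ small enough for the estimates below and then take $\eta$ small. In the monotone model, we set $\eta=\rho^{k+1}$ and take $\delta$ small. Either way, $\pi^*\in\mathcal O$.

*Step 4: a filter.* Let $\chi$ be the characteristic function of a smooth symmetric density supported in $\{1\le|s|\le2\}$. It is a real Schwartz function with $|\chi|\le\chi(0)=1$, and it has Schwartz antiderivatives of every order. For a center $a$ and $T\in\mathcal C$, put
$$\chi_a=\chi\Big(\frac{T_a(\varepsilon^*)-T_a(e)}{\delta}\Big).$$
We claim that, for small $\delta$ and every function $\Psi$ of $(\beta,\zeta,\varepsilon_{-a})$ with $|\Psi|\le1$,
$$\big|\mathbb E[\mathbf 1_{L_a^c}\,\chi_a\Psi]\big|\le\omega,\qquad
\omega=\begin{cases}0&\text{in the additive model},\\ C\delta^m&\text{in the monotone model.}\end{cases}\tag{A.1}$$
Here $\varepsilon_{-a}$ omits coordinate $a$.

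The vector $\varepsilon^*_{-a}$ is a function of $(\beta,\zeta,\varepsilon_{-a})$, and $\varepsilon_a^*=\varepsilon_a$ on $L_a^c$. Integrating first over $\varepsilon_a$, we obtain integrals of the form
$$\int\chi\big(g(t)/\delta\big)\,\pi_0(t,\varepsilon_{-a})\,dt,\qquad g(t)=T_a(t,\varepsilon^*_{-a})-T_a(e).$$

In the additive model, $g(t)$ is $t$ plus a constant. For small $\delta$, the two factors have Fourier transforms with disjoint supports, whatever the constant is. So the integral vanishes.

In the monotone model, write $\chi(g/\delta)=(\delta/g')\,\frac{d}{dt}\chi^{(-1)}(g/\delta)$, where $\chi^{(-1)}$ is the Schwartz antiderivative. Integrating by parts $m$ times in this way and using (C2) bounds the integral by
$$C\delta^m\sum_{j\le m}\int|\partial_a^j\pi_0(t,\varepsilon_{-a})|\,dt.$$
Integrating over the remaining variables proves (A.1).

In the monotone model, $\eta^p\rho^{2p}=\delta^{m-1}$. Hence, in both models,
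$$\omega\le C\delta\,\eta^p\rho^{2p}.\tag{A.2}$$

*Step 5: the case $w\notin\mathrm{Sib}(v)$.* Let $U=\{1,\dots,v-1\}\setminus\mathrm{Sib}(v)$, and define
$$\psi=\mathbf 1\{|T_U(\varepsilon^*)-T_U(e)|\le n\rho\},\qquad\psi'=\mathbf 1\{|T_U(\varepsilon^*)-T_U(e')|\le n\rho\}.$$
Neither indicator involves $\varepsilon_v$. Put
$$\Gamma=\mathbb E[\chi_v\psi]\,\mathbb E[\psi']-\mathbb E[\chi_v\psi']\,\mathbb E[\psi].$$
The sets $U$ and $\{v\}$ are separated, so $\Gamma=0$ if $T(\varepsilon^*)$ is Markov.

On $L_v\cap\{\psi=1\}$, we have $|\varepsilon^*_b-e_b|\le C\rho$ for all $b\le v$. For $b\in S_v$, this holds because $b$ is switched. For $b\in U$, it follows by induction on $b$. Indeed, $T_b$ has slope at least $1/n$ in its own coordinate, so (C2) gives
$$\tfrac1n|\varepsilon_b^*-e_b|\le|T_b(\varepsilon^*)-T_b(e)|+n\max_{b'<b}|\varepsilon^*_{b'}-e_{b'}|.$$
Since $\rho/\delta=\delta$, we conclude that $\chi_v\ge1/2$ on this event for small $\delta$.

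The same argument applies to $e'$, because $e'_{S_v}=e_{S_v}$. With (C1), it gives $|T_v(\varepsilon^*)-T_v(e)|\ge1/(2n)$ on $L_v\cap\{\psi'=1\}$. As $\chi$ decays rapidly, $|\chi_v|\le C\delta\rho^{2p}$ on that event.

If $L_v$ occurs and $|\varepsilon_U-e_U|\le\rho$, then $\psi=1$. If no vertex is switched and $|\varepsilon-e'|\le\rho$, then $\psi'=1$. Positivity of $\pi_0$ therefore yields
$$\mathbb P(L_v,\psi=1)\ge c\,\theta_v\rho^p,\qquad\mathbb E[\psi']\ge c\rho^p.$$
Applying (A.1) with $\Psi=\psi$ and with $\Psi=\psi'$, we obtain
$$\Gamma\ge(c-C\delta)\,\theta_v\rho^{2p}-2\omega.\tag{A.3}$$

*Step 6: the case $w\in\mathrm{Sib}(v)$.* Put $\Gamma=\mathrm{Cov}(\chi_u,\chi_v)$. Again $\Gamma=0$ if $T(\varepsilon^*)$ is Markov. By (C3), $\chi_u$ does not involve $\varepsilon_v$, and $\chi_v$ does not involve $\varepsilon_u$.

On $L_u\cap L_v$, every vertex in $\mathrm{Sib}(u)\cup\mathrm{Sib}(v)$ is switched. Hence $\chi_u\chi_v\ge1-C\delta$ on this event, by (C2) and (C3). Apply (A.1) first with $a=v$ and $\Psi=\chi_u$, and then with $a=u$ and $\Psi=\mathbf 1_{L_v}\chi_v$. This gives
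$$\mathbb E[\chi_u\chi_v]\ge(1-C\delta)\,\theta_u\theta_v-2\omega.$$

Next, consider the event that $\beta_b=0$ for all $b\in S_u$ and $|\varepsilon_{S_u}-e'_{S_u}|\le1/(2n^2)$. It is independent of $L_v$ and has probability at least $c$. If it occurs together with $L_v$, then $\varepsilon^*$ is within $1/(2n^2)$ of $e'$ on $\mathrm{Sib}(v)$. By (C1)–(C3), we then have $|T_v(\varepsilon^*)-T_v(e)|\ge1/(2n)$, and so $|\chi_v|\le1/2$ for small $\delta$. Using (A.1) with $\Psi=1$, we get
$$|\mathbb E\chi_v|\le(1-c/2)\,\theta_v+\omega,\qquad|\mathbb E\chi_u|\le\theta_u+\omega.$$
Therefore
$$\Gamma\ge(c/2-C\delta)\,\theta_u\theta_v-5\omega.\tag{A.4}$$

*Step 7: conclusion.* We have $\theta_v\ge\eta^p$ in Step 5. In Step 6 we have $\theta_u\theta_v\ge\eta^p$, because the stars are disjoint. By (A.2), for small $\delta$ the right side of (A.3) or (A.4) is a positive number $\gamma$ that does not depend on $T\in\mathcal C$.

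Fix $\delta$ and $\eta$, and regard $\Gamma$ as a functional of the density of $\varepsilon^*$. It is a difference of products of at most two expectations of functions bounded by one. Replacing $\pi^*$ by another density $\pi$ thus changes it by at most $4\|\pi-\pi^*\|_{L^1}$. Consequently, no $\pi$ with $\|\pi-\pi^*\|_{L^1}<\gamma/4$ belongs to $\mathcal B$. This is the required neighborhood of $\pi^*$. ∎

### A.3. Proof of Theorem 5.3

Let $n$ exceed the number of coefficients of an additive triangular map of degree at most $d$, and put $\ell=d(n+1+d^p)$. For $\mu\in\mathbb R^{\mathcal A_\ell}$, define a linear functional $E_\mu$ on polynomials in $e$ with all exponents at most $\ell$ by
$$E_\mu[e^\alpha]=\prod_C\mu_{\alpha|C},$$
where $C$ ranges over the bidirected components of the support of $\alpha$. For the moment vector of a Markov density, $E_\mu$ is the expectation.

Consider the semialgebraic set of pairs $(T,\mu)$, with $T_v=e_v+g_v$ of degree at most $d$, that satisfy three conditions.

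1. Some $T_v$ depends on a coordinate outside $N_v$.
2. $E_\mu[q^2]>0$ for every nonzero polynomial $q$ of degree at most $d$.
3. $E_\mu[T^{\alpha+\alpha'}]=E_\mu[T^\alpha]E_\mu[T^{\alpha'}]$ whenever $\alpha$ and $\alpha'$ have separated supports and $\alpha+\alpha'$ has total degree at most $\ell/d$.

Let $Z$ be its projection to $\mathbb R^{\mathcal A_\ell}$. It contains the moment vector of every density for which the assertion fails. We show that, for each fixed $T$, the admissible $\mu$ form a set of codimension at least $n$. Semialgebraic dimension theory (Bochnak, Coste and Roy, 1998) then gives $\dim Z<|\mathcal A_\ell|$, so $Z$ is null.

*Case 1: some $g_v$ depends on a coordinate in $U=\{1,\dots,v-1\}\setminus\mathrm{Sib}(v)$.* Let $S=\mathrm{Sib}(v)\setminus\{v\}$. Choose $x\in\mathbb R^S$ such that $g(e_U):=g_v(x,e_U)$ is nonconstant. The triangular map $e_U\mapsto T_U(x,e_U)$ has a polynomial inverse of degree at most $d^{p-1}$. Thus $g=\psi(T_U(x,\cdot))$ for a polynomial $\psi$ of degree at most $d^p$.

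Fix the coordinates $\mu_\alpha$ with $\alpha_v=0$. This fixes $b=E_\mu[\psi(T_U)]$ and the polynomial $P=\psi(T_U)-b$. Group the remaining coordinates into blocks $\mu^{(j)}=(\mu_\alpha)_{\alpha_v=j}$, each indexed by $\alpha_{-v}$. For a polynomial $q$ that does not involve $e_v$, and for $j\ge1$, we have
$$E_\mu[e_v^jq]=\langle c(q),\mu^{(j)}\rangle,$$
where the vector $c(q)$ does not depend on $j$.

The vectors $c(P)$ and $c(g_vP)$ are not both zero. To see this, define $\nu_\alpha=x^{\alpha|S}E_\mu[e^{\alpha|V\setminus\mathrm{Sib}(v)}]$. Checking on monomials shows that $\langle c(q),\nu\rangle=E_\mu[q(x,\cdot)]$. If both vectors vanished, then $E_\mu[g-b]=E_\mu[g(g-b)]=0$. This would give $E_\mu[(g-b)^2]=0$, contrary to condition 2.

For $j=2,\dots,n+1$, condition 3 gives
$$0=E_\mu[T_v^jP]=\langle c(P),\mu^{(j)}\rangle+j\langle c(g_vP),\mu^{(j-1)}\rangle+\big(\text{affine in }\mu^{(1)},\dots,\mu^{(j-2)}\big).$$
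If $c(P)\ne0$, this system is triangular in the blocks $\mu^{(j)}$. Otherwise it is triangular in the blocks $\mu^{(j-1)}$. In either case it consists of $n$ independent affine equations.

*Case 2: every $T_a$ depends only on the coordinates in $\mathrm{Sib}(a)$.* By condition 1, some $g_v$ contains a monomial $e^\gamma$ that involves a vertex $w\notin N_v$. Choose $u\in\mathrm{Sib}(w)\setminus\mathrm{Sib}(v)$. For $j=2,\dots,n+1$, the monomial $e_ue_v^{j-1}e^\gamma$ has connected support. Let $y_j$ be the corresponding coordinate of $\mu$, and fix all other coordinates.

Consider the equation $E_\mu[T_v^jT_u]=E_\mu[T_v^j]E_\mu[T_u]$. The polynomial $T_v$ does not involve $e_u$, the polynomial $T_u$ does not involve $e_v$, and $g_u$ involves neither. So the free coordinates occur only in
$$E_\mu[e_uT_v^j]=E_\mu[e_ue_v^j]+jE_\mu[e_ue_v^{j-1}g_v]+\cdots.$$
The first term is fixed. The second is affine in $y_j$ with a nonzero coefficient. The remaining terms are affine in $y_2,\dots,y_{j-1}$. We again obtain $n$ independent affine equations.

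*The attainable moments.* Choose smooth compactly supported densities $b_0,\dots,b_\ell$ on $\mathbb R$ whose moment vectors of orders $0,\dots,\ell$ are linearly independent. Narrow bumps at distinct points will do. To a real array $\sigma$ on $\{0,\dots,\ell\}^V$, associate the function
$$\pi_\sigma(e)=\sum_j\sigma(j)\prod_{v\in V}b_{j_v}(e_v).$$
The map from $\sigma$ to the moments of $\pi_\sigma$ with exponents at most $\ell$ is a tensor power of an invertible matrix, and the same is true for each margin. Thus every $\mu$ determines a unique array whose moments are given by $E_\mu$. Its entries sum to one, and its margins factorize over separated sets because $E_\mu$ does. The array depends continuously on $\mu$, so it is positive near the moment vector of the uniform array. For all such $\mu$, the function $\pi_\sigma$ is a Markov density with moment vector $\mu$. ∎
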